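\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}

\title{Smaller Logarithmic Gauges for Exceptional Sets of the $p$-adic and Classical Littlewood Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Badziahin, Pavlenkov and Zorin showed that the exceptional set $E_p$ of the
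$p$-adic Littlewood conjecture is either empty or of positive Hausdorff
measure for the gauge $h_1$, where $h_A(r)=(\log(1/r))^{-A}$. For
$0\le\theta<1$, let $E_{p,\theta}$ be the exceptional set for denominators
with $|q|_p\le q^{-\theta}$. Then $E_{p,0}=E_p$, and each $E_{p,\theta}$ is
empty exactly when the conjecture is true. We prove that if the conjecture is
false, then in every interval $I$
\[
 \Haus^{h_A}(E_{p,\theta}\cap I)=\infty,
 \qquad A=1+\frac{\theta}{2(1-\theta)}.
\]
For $E_p$ itself, the counterexamples with constant at least $\varepsilon$
have $h_1$-measure $\gg\varepsilon^{-2}$. For a limiting form of the
conjecture, again equivalent to it, we determine the measure of the
exceptional set for every gauge. We also prove lower bounds for one-sided
forms of the classical Littlewood conjecture. Whether an exponent $A>1$ is
possible for $E_p$ itself remains open.
\end{abstract}

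\section{Introduction}

Fix a prime $p$. We write $|\cdot|_p$ for the usual $p$-adic absolute value
and $\|\cdot\|$ for the distance to the nearest integer. De Mathan and
Teuli\'e \cite{dMT} conjectured that
\begin{equation}\label{eq:plc}
 m_p(x):=\liminf_{q\to\infty}q|q|_p\|qx\|=0\qquad\text{for all }x\in\R.
\end{equation}
Their model was Littlewood's conjecture that
\begin{equation}\label{eq:lc}
 \liminf_{q\to\infty}q\|q\alpha\|\|q\gamma\|=0
 \qquad\text{for all }(\alpha,\gamma)\in\R^2.
\end{equation}
Both exceptional sets have Hausdorff dimension zero. This is due to
Einsiedler, Katok and Lindenstrauss \cite{EKL} for \eqref{eq:lc}, and to
Einsiedler and Kleinbock \cite{EK} for \eqref{eq:plc}. The continued fraction
and the base-$p$ expansion of a counterexample to \eqref{eq:plc} are studied
in \cite{BBEK} and \cite{BKN}, respectively.

Badziahin, Pavlenkov and Zorin \cite{BPZ} recently gave a lower bound. Let
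$E_p\subseteq\T=\R/\Z$ be the exceptional set of \eqref{eq:plc}, and put
$h_A(r)=(\log(1/r))^{-A}$. They proved that for $x\in E_p$ the closure
$F_p(x)\subseteq E_p$ of $\{p^kx:k\ge0\}$ has positive $h_1$-measure. To our
knowledge this is the best lower bound available. They asked whether $h_1$
can be replaced by $h_A$ for some or all $A>1$, and whether there is an
analogue for \eqref{eq:lc}.

In this paper we extend their theorem to a family of statements in which
every exponent $A\ge1$ occurs. For $0\le\theta<1$ let
\begin{equation}\label{eq:Etheta}
 E_{p,\theta}=\Bigl\{x\in\T:
 \liminf_{q\to\infty,\ |q|_p\le q^{-\theta}}q|q|_p\|qx\|>0\Bigr\}.
\end{equation}
Thus $E_{p,0}=E_p$. For each $\theta$, the assertion
$E_{p,\theta}=\emptyset$ is equivalent to \eqref{eq:plc}. We show
(Corollary~\ref{cor:theta}) that if \eqref{eq:plc} fails, then
\[
 \Haus^{h_A}(E_{p,\theta})=\infty,\qquad A=1+\frac{\theta}{2(1-\theta)}.
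\]
The exponent exceeds one as soon as $\theta>0$, and it tends to infinity as
$\theta\to1$. Our main result, Theorem~\ref{thm:main}, allows general ranges
of denominators and says more at both ends. At $\theta=0$ it gives
$\Haus^{h_1}(\{m_p\ge\varepsilon\})\gg\varepsilon^{-2}$. At the other end,
where the power of $p$ in $q$ tends to infinity first, it determines the
measure of the exceptional set for every gauge. Theorem~\ref{thm:classical}
treats one-sided forms of \eqref{eq:lc}.

The Diophantine input is the return-time estimate of \cite{BPZ}. (The link
between return times and Hausdorff measures goes back to Boshernitzan
\cite{Bosh}.) This estimate alone cannot give an exponent above one on an
orbit closure; see Remark~\ref{rem:tadic}. We therefore leave the orbit
closure, by splicing expansions of counterexamples along long common blocks.
We count the spliced words by entropy, using Markov approximations in the
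sense of Shannon \cite{Shannon} whose memory varies with the position. A
prefix-switching argument then turns the count into a mass distribution, with
no loss in the exponent.

\paragraph{Further questions.}
Our results fall short of the two questions of \cite{BPZ} as they were posed.
We do not obtain an exponent $A>1$ for $E_p$ itself. For \eqref{eq:lc}, the
exceptional set is the intersection of two one-sided sets; we bound each of
them from below, but not their intersection. An exponent above one for every
$F_p(x)$ would imply \eqref{eq:plc} for all numbers whose base-$p$ expansion
has linear complexity, so that case is a natural next problem.

\section{Hausdorff Measures of Exceptional Sets for the $p$-adic Littlewood Conjecture}

\subsection{Notation and the main result}

By a gauge we mean a continuous non-decreasing function $h$ on $[0,\infty)$
that vanishes exactly at $0$. Only its values near $0$ affect the Hausdorff
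measure $\Haus^h$. We use the mass distribution principle: if a probability
measure $\nu$ carried by $E$ satisfies $\nu(U)\le Ch(\diam U)$ for all
sufficiently small Borel sets $U$, then $\Haus^h(E)\ge1/C$.

Let $T_p$ be multiplication by $p$ on $\T$. For $\beta,\varepsilon>0$ put
\[
 B_\beta=\{x\in\T:q\|qp^kx\|\ge\beta\text{ for all }q\ge1,\ k\ge0\},
 \qquad L_p(\varepsilon)=\{x\in\T:m_p(x)\ge\varepsilon\}.
\]
The set $B_\beta$ is compact and $T_p$-invariant, it contains no rational
point, and $B_\beta\subseteq L_p(\beta)$. Every $x\in E_p$ is irrational, so
$\inf_qq|q|_p\|qx\|>0$. Hence $E_p=\bigcup_{\beta>0}B_\beta$.

A \emph{range function} is a convex differentiable function
$\psi:[0,\infty)\to[1,\infty)$ with $\psi'(0)>0$. Define
\begin{align*}
 E_p(\psi)&=\Bigl\{x\in\T:\inf_{k\ge0}\ \min_{1\le q\le p^{\psi(k)}}
 q\|qp^kx\|>0\Bigr\},\\
 E_p^*&=\Bigl\{x\in\T:\inf_{q\ge1}\ \liminf_{k\to\infty}q\|qp^kx\|>0\Bigr\},
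\end{align*}
and
\begin{equation}\label{eq:hpsi}
 h_\psi(r)=\frac1{\log(1/r)}
 \exp\Bigl(-\int_0^{\log(1/r)}\frac{du}{2\psi(u)}\Bigr).
\end{equation}
Both $E_p(\psi)$ and $E_{p,\theta}$ lie between $E_p$ and $E_p^*$. If
$x\in E_p^*$, then all limit points of $(T_p^kx)$ belong to one set
$B_\beta$. Therefore each of these sets is empty if and only if
\eqref{eq:plc} holds.

\begin{theorem}\label{thm:main}
Suppose that $E_p\ne\emptyset$, and choose $\beta>0$ with
$B_\beta\ne\emptyset$. Let $I\subseteq\T$ be an interval of positive length.
\begin{enumerate}
\item[(a)] For every range function $\psi$,
\[
 \Haus^{h_\psi}(E_p(\psi)\cap I)=\infty.
\]
\item[(b)] We have $\Haus^{h_1}(F_p(x))\ge1/\log p$ for every $x\in E_p$, and
\[
 \liminf_{\varepsilon\to0}\varepsilon^2\,\Haus^{h_1}(L_p(\varepsilon)\cap I)
 \ge\frac{(p-1)\beta^2|I|}{2p\log p}.
\]
\item[(c)] Let $h$ be any gauge. If $h(r)/r^s\to\infty$ as $r\to0$ for every
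$s>0$, then $\Haus^h(E_p^*\cap I)=\infty$. Otherwise $\Haus^h(E_p^*)=0$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{sec:proof}, after two preparatory
subsections.

\begin{corollary}\label{cor:theta}
Under the same assumptions, $\Haus^{h_A}(E_{p,\theta}\cap I)=\infty$ for
$0\le\theta<1$ and $A=1+\theta/(2-2\theta)$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
For $\theta=0$ use part (b). For $\theta>0$ take
$\psi(u)=1+u(1-\theta)/\theta$. If $q=p^kq'$ with $p\nmid q'$ and
$|q|_p\le q^{-\theta}$, then $q'\le p^{\psi(k)}$. Thus
$E_p(\psi)\subseteq E_{p,\theta}$. Since $h_\psi\asymp h_A$, part (a)
applies.
\end{proof}

\begin{remark}
We have $h_\psi=o(h_1)$ exactly when $\int^\infty du/\psi(u)$ diverges. For
example, $\psi(u)=\frac12(u+e)\log(u+e)$ covers all large $q$ with
$|q|_p\le q^{-3/\log\log q}$, and gives the gauge
$1/(\log(1/r)\log\log(1/r))$.
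\end{remark}

\subsection{Subshifts with separated returns}\label{sec:returns}

For a word $y$ we write $y[i,j)=y_i\cdots y_{j-1}$. Let $X$ be a non-empty
two-sided subshift over a finite alphabet. A finite word is \emph{legal} if
it occurs in an element of $X$, and $P(n)$ denotes the number of legal words
of length $n$. We shall assume that, for some $0<c\le1$,
\begin{itemize}
\item[(R)] distinct occurrences of a word of length $n$ in an element of $X$
start at least $cn$ places apart.
\end{itemize}

In the $p$-adic problem we fix a minimal closed $T_p$-invariant set
$F\subseteq B_\beta$. We let $X$ consist of the two-sided sequences all of
whose factors begin the base-$p$ expansion of a point of $F$. As $T_pF=F$,
every such initial word is legal. The next lemma restates the return-time
estimate of \cite{BPZ}.

\begin{lemma}\label{lem:return}
If $y\in B_\beta$ and $d\ge1$, then
\begin{equation}\label{eq:return}
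 \|T_p^dy-y\|>\beta p^{-d}.
\end{equation}
The subshift of $F$ satisfies {\rm(R)}, and $P(n)\ll\tau^n$ for some
$1\le\tau<p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
The choice $q=p^d-1$, $k=0$ in the definition of $B_\beta$ gives
\eqref{eq:return}. So if a word of length $n$ recurs at distance $d$, then
$n<d+\log_p(1/\beta)\le d(1+\log_p(1/\beta))$. The last claim holds because a
block of $L$ zeros is illegal once $p^{-L}<\beta$.
\end{proof}

\subsection{A mass distribution on spliced words}

In this subsection $X$ is any subshift satisfying (R). Let $\phi$ be a range
function, put $\ell(k)=\lceil\phi(k)\rceil$, and fix
$0<\sigma\le\min(1,\phi'(0))$. By convexity, $\phi(u)\ge\sigma u$.

The \emph{window at $k$} of a finite or infinite word $y=y_0y_1\cdots$ is
$y[k,k+\ell(k))$, cut short if $y$ ends earlier. We call $y$
\emph{admissible} if all its windows are legal. Let $Y_\phi$ be the compact
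set of infinite admissible words, and put
\[
 Z_n=P(\ell(0))^{-1/\phi'(0)}\;n\,
 \exp\Bigl(\int_0^n\frac{du}{\phi(u)}\Bigr).
\]
Implied constants in this subsection depend only on $c$ and $\sigma$. The
threshold for ``large $n$'' may depend on $X$ and $\phi$.

\begin{proposition}\label{prop:measure}
There is a Borel probability measure $\nu$ on $Y_\phi$ such that
$\nu([w])\ll1/Z_n$ for every cylinder $[w]$ of large length $n$.
\end{proposition}

We first show that there are many admissible words with any prescribed legal
ending. For large $n$ put $R=\lfloor n/4\rfloor$, and let $K$ be the largest
integer with $K+\ell(K)\le R$.

\begin{lemma}\label{lem:count}
Let $n$ be large and $x\in X$. There is a set $\W$ of $\gg Z_n$ admissible
words such that every $w'\in\W$ has length $n'\in[n/2,n]$ and satisfies
\begin{equation}\label{eq:ending}
 w'[K,n')=x[K+n-n',n).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
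Let $J$ be uniformly distributed on $\{0,\dots,R-1\}$, and put
$\xi_i=x_{J+i}$. We write $H$ for Shannon entropy. For $1\le L\le R$,
condition (R) shows that $\xi[a,a+L)$ takes each value with probability at
most $1/(cL)+1/R\le2/(cL)$. Hence
\begin{equation}\label{eq:block}
 H(\xi[a,a+L))\ge\log\frac{c(L+1)}4\qquad(0\le L\le R).
\end{equation}
For $m\ge1$ put $d(a,m)=H(\xi_a\mid\xi[a+1,a+m))$. This quantity is
non-negative and non-increasing in $m$, and the chain rule gives
\begin{equation}\label{eq:chain}
 \sum_{m=1}^Ld(b-m,m)=H(\xi[b-L,b)).
\end{equation}

\emph{Step 1: a random admissible word.}
Fix $0\le t<R$ and set $\eta_i=\xi_i$ for $i\ge t+K$. For $k=K-1,\dots,0$ in
turn, put $a=t+k$ and draw $\eta_a$, with fresh randomness, from the
conditional law of $\xi_a$ given that $\xi[a+1,a+\ell(k))$ takes the value
$\eta[a+1,a+\ell(k))$. Since $\ell$ is non-decreasing, downward induction
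shows that this is well defined and that $\eta[a,a+\ell(k))$ has the same law
as $\xi[a,a+\ell(k))$. In particular, this block is legal. Therefore
\[
 w'=\eta[t,t+K)\,x[J+t+K,n)
\]
is admissible. Its length is $n'=n-J-t\in[n/2,n]$, and it satisfies
\eqref{eq:ending}. The word $w'$ determines $J$ and $\eta[t,t+K)$, so
\[
 H(w')=\log R+S_t,\qquad S_t=\sum_{k=0}^{K-1}d(t+k,\ell(k)).
\]
Thus $w'$ takes at least $Re^{S_t}$ values. We shall find a suitable $t$ by
averaging.

\emph{Step 2: averaged conditional entropies.}
For real $s>0$ put
\[
 D(s)=\frac1R\sum_{\lceil s\rceil/\sigma\le a<R}d(a,\lceil s\rceil),
 \qquad G(s)=\int_0^sD(u)\,du.
\]
The function $D$ is non-increasing. As $k\le\ell(k)/\sigma$, we obtain
\begin{equation}\label{eq:average}
 \frac1R\sum_{t=0}^{R-1}S_t\ge\sum_{k=0}^{K-1}D(\phi(k))
 \ge\int_0^KD(\phi(u))\,du.
\end{equation}
Let $1\le L\le R$ be an integer. Then $RG(L)$ is the sum of $d(a,m)$ over
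$m\le L$ and $m/\sigma\le a<R$. For $1\le b\le R$, this range contains all
pairs $(b-m,m)$ with $m\le L_b:=\min(L,\lfloor\sigma b/2\rfloor)$. Note that
$L_b+1\ge\sigma Lb/(2R)$. By \eqref{eq:block}, \eqref{eq:chain} and
$R!\ge(R/e)^R$,
\[
 G(L)\ge\frac1R\sum_{b=1}^R\log\frac{c\sigma Lb}{8R}
 \ge\log\frac{c\sigma L}{8e}.
\]
Since $G$ is non-decreasing, it follows that
\begin{equation}\label{eq:Glower}
 G(s)\ge\log s-O(1)\qquad(1\le s\le R).
\end{equation}
In the other direction, every pair in the sum has $a+m\le R+L$, so
\eqref{eq:chain} gives $RG(L)\le(R+L)\log P(L)$. For large $n$ this yields
\begin{equation}\label{eq:Gupper}
 G(\phi(0))\le G(\ell(0))\le\log P(\ell(0))+1.
\end{equation}

\emph{Step 3: conclusion.}
Put $\Delta(u)=G(\phi(u))-\log\phi(u)$. The function $1/\phi'$ is positive
and non-increasing. By the second mean value theorem there is $u_0\in[0,K]$
with
\[
 \int_0^K\Bigl(D(\phi(u))-\frac1{\phi(u)}\Bigr)du
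 =\int_0^K\frac{\Delta'(u)}{\phi'(u)}\,du
 =\frac{\Delta(u_0)-\Delta(0)}{\phi'(0)}.
\]
As $1\le\phi(u_0)\le R$, \eqref{eq:Glower} and \eqref{eq:Gupper} show that
this is at least $-\log P(\ell(0))/\phi'(0)-O(1)$. Finally, the maximality of
$K$ gives $R<K+1+\ell(K+1)\le3\phi(K+1)/\sigma$, whence
$\int_K^ndu/\phi(u)=O(1)$. By \eqref{eq:average}, some $t$ satisfies
$Re^{S_t}\gg Z_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
Let $W_N$ be the set of admissible words of length at most $N$, and let
$W_N(w)$ consist of those that begin with $w$. We claim that for an
admissible word $w$ of large length $n$,
\begin{equation}\label{eq:switch}
 Z_n\,\#W_N(w)\ll\#W_N .
\end{equation}
Let $k_0$ be the least integer $k\ge0$ with $k+\ell(k)>n$. The word
$w[k_0,n)$ is legal, so it equals $x[k_0,n)$ for some $x\in X$. Apply
Lemma~\ref{lem:count} to this $x$.

Let $ws\in W_N(w)$, and let $w'\in\W$ have length $n'$. We check that $w's$
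is admissible. If $k+\ell(k)\le n'$, its window at $k$ is a window of $w'$.
Otherwise $k>K$, and $k^*=k+n-n'\ge k$ satisfies $k^*+\ell(k^*)>n$, so that
$k^*\ge k_0$. By \eqref{eq:ending}, the part of $w's$ from position $k$
onwards equals the part of $ws$ from position $k^*$ onwards. Since
$\ell(k)\le\ell(k^*)$, the window at $k$ is again legal. As $n'\le n$, we
have defined a map
\[
 \W\times W_N(w)\to W_N,\qquad(w',ws)\mapsto w's.
\]

A preimage of a given word is determined by $n'$. Suppose that $w',w''\in\W$
are both prefixes of that word, and that $w''$ is longer by $g>0$ letters.
Put $b=\lfloor n/8\rfloor$. By \eqref{eq:ending}, both words end in
$x[n-2b,n)$. If $g\le b$, this forces $x[n-b-g,n-g)=x[n-b,n)$, and (R) gives
$g\ge cb$. So $g\ge cb$ in all cases, and each word has $O(1)$ preimages.
This proves \eqref{eq:switch}.

Extend each word of $W_N$ to an infinite word by repeating a fixed letter,
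and let $\nu$ be a weak limit point of the images of the uniform measures on
$W_N$. Since $\#W_N\to\infty$, words of bounded length contribute nothing in
the limit. Hence $\nu$ is carried by $Y_\phi$, and \eqref{eq:switch} gives
the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $F$ and $X$ be as in Section~\ref{sec:returns}. For a word $v$ of length
$m$, let $I_v$ be the corresponding open interval of length $p^{-m}$.

\begin{proof}[Proof of part {\rm(a)}]
We place a copy of the construction behind every prefix, as is done for
Laurent series in \cite{BPZ}. Constants below do not depend on $m$. Put
\[
 \phi_m(u)=2\psi(u+m)+\log_p(2/\beta).
\]
Let $y\in Y_{\phi_m}$, and let $x$ have the base-$p$ expansion $0.vy$. If
$k\ge m$ and $q\le p^{\psi(k)}$, then $T_p^kx$ is within
$p^{-\phi_m(k-m)}\le\beta/(2q^2)$ of $F$. Hence $q\|qp^kx\|\ge\beta/2$. As
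$\psi$ is unbounded, $x$ is irrational, so the finitely many pairs $(k,q)$
with $k<m$ also give positive values. Thus $x\in E_p(\psi)\cap I_v$.

Apply Proposition~\ref{prop:measure} to $\phi_m$ with
$\sigma=\min(1,2\psi'(0))$, and push the measure forward by $y\mapsto x$.
Call the result $\nu_v$. Convexity gives $\psi(m)\le\psi(0)+m\psi'(m)$, so
$\lceil\phi_m(0)\rceil/\phi_m'(0)\le m+O(1)$. By Lemma~\ref{lem:return},
\[
 P(\lceil\phi_m(0)\rceil)^{1/\phi_m'(0)}\ll\tau^m.
\]
Moreover, since $\psi(u)\ge1+\psi'(0)u$,
\[
 \int_0^n\frac{du}{\phi_m(u)}\ge\int_0^{n+m}\frac{du}{2\psi(u)}-O(\log(m+2)),
\]
and multiplying the upper limit $n+m$ by a bounded factor changes the last
integral by $O(1)$. A set $U$ with $p^{-n-m-1}<\diam U\le p^{-n-m}$ meets at
most three base-$p$ intervals of length $p^{-n-m}$. Consequently, for some
constant $C$ and all sufficiently small $U$,
\[
 \nu_v(U)\ll\tau^m(m+2)^C\,h_\psi(\diam U).
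\]
For large $m$, the interval $I$ contains $\gg p^m$ disjoint intervals $I_v$.
The mass distribution principle gives
$\Haus^{h_\psi}(E_p(\psi)\cap I)\gg(p/\tau)^m(m+2)^{-C}$. Now let
$m\to\infty$.
\end{proof}

For part (b) we need the following case of a theorem of Berend \cite{Berend}.
Let $\Sigma\subseteq\Z[1/N]\setminus\{0\}$ be a multiplicative semigroup that
contains two multiplicatively independent numbers. Suppose that for
$v=\infty$, and for each prime $v\mid N$, some element of $\Sigma$ has
$v$-adic absolute value greater than one. Then every proper closed
$\Sigma$-invariant subset of the dual group of $\Z[1/N]$ is finite.

\begin{proof}[Proof of part {\rm(b)}]
Let $\mu$ be a $T_p$-invariant probability measure on $F$, and let $U$ have
small diameter $r$. By \eqref{eq:return}, the sets $F\cap T_p^{-i}U$ with
$0\le i\le\log_p(\beta/r)$ are disjoint. Hence
$\mu(U)\le1/\log_p(\beta/r)=(\log p+o(1))h_1(r)$, and
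$\Haus^{h_1}(F)\ge1/\log p$. This is the argument of \cite{BPZ} with the
constant retained. It applies equally to $F_p(x)$ for any $x\in E_p$.

For $d\ge1$ prime to $p$, put $F^{(d)}=\{y\in\T:dy\in F\}$. Since
$\|qp^kdy\|\le d\|qp^ky\|$, we have $F^{(d)}\subseteq B_{\beta/d}$. The set
$F^{(d)}$ consists of the $d$ disjoint copies $(F+j)/d$, and at least
$d|I|-2$ of them lie in $I$. Each has the same $h_1$-measure as $F$, because
$h_1(r/d)/h_1(r)\to1$.

We claim that the sets $F^{(d)}$ are pairwise disjoint. Suppose that
$y\in F^{(d)}\cap F^{(d')}$ with $d\ne d'$. The minimal sets $dF$ and $d'F$
both contain $dd'y$, so they are equal. Write $d=ga$ and $d'=gb$ with $a,b$
coprime, and put $F'=gF$. Then $aF'=bF'$, and therefore
\[
 \Omega=\{(x_n)\in(F')^{\Z}:ax_n=bx_{n+1}\text{ for all }n\}
\]
is non-empty. Through $x_n=\chi((a/b)^n)$, it is a closed set of characters
$\chi$ of $\Z[1/ab]$. It is invariant under $p$, $a/b$ and $b/a$, and it does
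not contain $0$. By Berend's theorem it is finite. Then $F'$ contains a point
with a finite $T_p$-orbit, that is, a rational point. This is impossible, and
the claim follows.

We conclude that
\[
 \Haus^{h_1}(L_p(\varepsilon)\cap I)\ge
 \frac1{\log p}\sum_{d\le\beta/\varepsilon,\ p\nmid d}(d|I|-2)
 =\frac{(p-1)\beta^2|I|}{2p\log p}\,\varepsilon^{-2}+O(\varepsilon^{-1}).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(c)}]
Assume first that $h(r)/r^s\to\infty$ for every $s>0$. Let $z$ be the
expansion of a point of $F$, and put $u_L=z[0,L)$. By minimality, $u_L$
occurs infinitely often in $z$. Cut $z$ at the start of each occurrence. For
each resulting piece $f$, the word $fu_L$ is legal and begins with $u_L$.
Since $z$ is not periodic, two of the pieces, $f$ and $f'$ say, do not
commute. Thus $ff'$ and $f'f$ are distinct words of the same length $n_L$. We
call them the blocks of level $L$, and put $n_L^*=\max_{j\le L}n_j$.

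Fix a word $v$, of length $m$, with $I_v\subseteq I$. Consider the random
number $x=0.vc_1c_2\cdots$, where $c_L$ is a concatenation of $N_L\ge1$
blocks of level $L$, all chosen independently and uniformly. Downward
induction shows that $c_L\cdots c_Mu_M$ begins with $u_L$ for all $M\ge L$.
Hence $c_Lc_{L+1}\cdots$ begins with $u_L$, and every factor of length $L$
that starts in $c_L$ is legal. All limit points of $(T_p^kx)$ therefore lie
in $F$, and $x\in E_p^*\cap I$.

By the assumption on $h$, for each $L\ge2$ we may take $N_{L-1}$ so large
that
\[
 2^{1-n/n_L^*}\le h(p^{-m-n-1})/L\qquad\text{for all }n\ge N_{L-1}.
\]
The left side bounds the probability of any prefix of $c_1c_2\cdots$ that has
length $n$ and ends in $c_L$. So the law of $x$ gives mass $o(h(\diam U))$ to
small sets $U$, and $\Haus^h(E_p^*\cap I)=\infty$.

Now assume that $\liminf_{r\to0}h(r)/r^s<\infty$ for some $s>0$. It suffices
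to treat, for fixed $\beta'>0$, the points $x$ whose orbits accumulate only
on $B_{\beta'}$. By \cite[Theorem~1.1]{EK}, this set has Hausdorff dimension
zero. For closed $T_p$-invariant sets, Hausdorff and box dimensions agree
\cite[Proposition~III.1]{Furst}. So for some $L$, at most $p^{sL/2}$ words
$v$ of length $L$ satisfy $I_v\cap B_{\beta'}\ne\emptyset$. These open
intervals cover $B_{\beta'}$, so the expansion of $x$ is eventually a
concatenation of these words. Thus the points $x$ lie in countably many sets,
each of which is covered by $O(r^{-s/2})$ intervals of length $r$ for every
small $r$. Such sets have $h$-measure zero.
\end{proof}

\begin{remark}\label{rem:tadic}
Over function fields, the exponent one is optimal for orbit closures. In the
$t$-adic counterexample of Lai and Sprang \cite{LS}, the coefficient of
$t^{-(2j+1)2^k}$ depends only on $j$ modulo a fixed power $2^r$. A block of
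$2^m$ coefficients is therefore determined by its position modulo $2^{m+r}$
and by the one coefficient whose index is divisible by $2^m$. There are
$O(2^m)$ such blocks, so the orbit closure has finite $h_1$-measure, although
it satisfies (R) by \cite{BPZ}.
\end{remark}

\section{Hausdorff Measures of Exceptional Sets for the One-Sided Littlewood Problem}

\subsection{The result and the Ostrowski map}

For $0<\delta\le1$ put
\[
 \E_\delta=\Bigl\{(\alpha,\gamma)\in\T^2:
 \inf_{q\ge1}q\|q\alpha\|\max\bigl(\|q\gamma\|,\|q\alpha\|^\delta\bigr)>0\Bigr\}.
\]
A pair violates \eqref{eq:lc} if and only if both $(\alpha,\gamma)$ and
$(\gamma,\alpha)$ belong to $\E_1$.

\begin{theorem}\label{thm:classical}
Suppose that some $\E_{\delta_0}$ is non-empty, as is the case if
\eqref{eq:lc} fails. Then there is $\kappa>0$ such that, for every
$0<\delta\le1$,
\[
 \Haus^{h_A}(\E_\delta)=\infty,\qquad A=1+\kappa\,\frac{1-\delta}{\delta}.
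\]
In particular, $\Haus^{h_1}(\E_1)=\infty$.
\end{theorem}

We use maximum norms. For $\omega=(\alpha,\gamma)$ and $(q,r,s)\in\Z^3$, put
$v=(v_0,v_1,v_2)=(q,q\alpha-r,q\gamma-s)$. For $U\ge V\ge1$ define
\[
 \lambda(\omega;U,V)=\min_{v\ne0}
 \max\Bigl(\frac{|v_0|}{UV},\,U|v_1|,\,V|v_2|\Bigr).
\]
The first lemma is a form of the usual correspondence with bounded orbits of
lattices; compare \cite{EKL}.

\begin{lemma}\label{lem:dani}
Let $\alpha$ be irrational. Then $\omega\in\E_\delta$ if and only if
$\lambda(\omega;U,V)$ is bounded away from zero for $1\le V\le U^\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dani}]
Write $a=\|q\alpha\|$ and $M=\max(\|q\gamma\|,a^\delta)$. Suppose that
$\lambda=\lambda(\omega;U,V)<1$ with $1\le V\le U^\delta$. A minimising
vector has $q\ne0$, $|q|\le\lambda UV$, $a\le1/U$ and $M\le1/V$. So
$|q|aM\le\lambda$, which proves one implication.

Conversely, let $\lambda>1/N$ on the stated range, where $N$ is a positive
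integer, and let $q\ge1$. If $a\ge N^{-2}$, then $qaM\ge N^{-4}$. Otherwise
put $U=1/(N^2a)$ and $V=\max(1,1/(N^2M))$, so that $1\le V\le U^\delta$. By
Dirichlet's theorem, $\|jq\gamma\|\le1/N$ for some $1\le j\le N$. Then
$U\|jq\alpha\|$ and $V\|jq\gamma\|$ are both at most $1/N$. Hence $jq>UV/N$,
which gives $qaM>N^{-6}$.
\end{proof}

The role of $T_p$ is played by the Ostrowski map (see \cite{Ito})
\[
 S(\alpha,\gamma)=(1/\alpha-a,\ \gamma/\alpha-b),\qquad
 (a,b)=(\lfloor1/\alpha\rfloor,\lfloor\gamma/\alpha\rfloor).
\]
It acts on the points of $[0,1)^2$ with $\alpha$ irrational, and we call
$(a,b)$ the first digit of $\omega$. Write
$S^k\omega=(\alpha_k,\gamma_k)$ and $\rho_k=\alpha_0\cdots\alpha_{k-1}$.

\begin{lemma}\label{lem:ostrowski}
For all $k\ge0$ and $V\ge1$, the numbers $\lambda(\omega;V/\rho_k,V)$ and
$\lambda(S^k\omega;V,V)$ differ by a factor of at most $5$. Two points with
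the same first $n$ digits are at distance at most $15\cdot2^{-n/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ostrowski}]
The unimodular substitution
\begin{equation}\label{eq:subst}
 (q,r,s)\mapsto(r,\ q-ar,\ s-br)
\end{equation}
takes the vector $v$ for $\omega$ to the vector $v'$ for $S\omega$ given by
\[
 v_1'=-v_1/\alpha,\qquad v_0'=\alpha(v_0+v_1'),\qquad v_2'=v_2+\gamma v_1'.
\]
Since $\alpha_j\alpha_{j+1}\le1/2$, we have $\sum_{j=1}^k\rho_k/\rho_j\le4$.
After $k$ steps, therefore,
\[
 |v_1^{(k)}|=|v_1|/\rho_k,\qquad
 |v_0^{(k)}-\rho_kv_0|\le4|v_1^{(k)}|,\qquad
 |v_2^{(k)}-v_2|\le4|v_1^{(k)}|.
\]
This proves the first claim. For the second, take the triple $(q,r,s)$ that
becomes $(1,0,0)$ after $n$ steps. It depends only on the first $n$ digits,
and $q\ge2^{(n-1)/2}$ is a continued fraction denominator of $\alpha$. As
$v^{(n)}=(1,\alpha_n,\gamma_n)$, we get $|v_1|,|v_2|\le5$. So both points are
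within $5/q$ of $(r/q,s/q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical}}

\emph{Step 1: a compact invariant set.}
Let $\K\subseteq[0,1]^2$ be the set of limit points of the $S$-orbit of a
point of $\E_{\delta_0}$. For fixed $V$ we have
$V\le(V/\rho_k)^{\delta_0}$ when $k$ is large. By the two lemmas, there is
$0<c_0\le1$ such that
\begin{equation}\label{eq:bad}
 \lambda(\omega;V,V)\ge c_0\qquad(\omega\in\K,\ V\ge1).
\end{equation}
For $0\ne f\in\Z^3$ write $f(\omega)=f_0+f_1\alpha+f_2\gamma$. The standard
transference argument gives
\begin{equation}\label{eq:lines}
 |f(\omega)|\ge\eta|f|^{-2}\qquad(\omega\in\K),\qquad\eta=c_0^6/32.
\end{equation}
Indeed, take $V=4|f|/c_0^2$. By \eqref{eq:bad} and Minkowski's second
theorem, there are three independent vectors with $|v_0|\le V^2/c_0^2$ and
$|v_1|,|v_2|\le1/(4|f|)$. For one of them the integer
$f_0q+f_1r+f_2s=v_0f(\omega)-f_1v_1-f_2v_2$ is non-zero, so
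$|v_0f(\omega)|\ge1/2$.

In particular, $\K\subseteq[\eta,1-\eta]^2$, and $\K$ meets no rational line.
Hence $S$ is continuous at every point of $\K$, and $S\K\subseteq\K$. Let $X$
consist of the two-sided sequences all of whose factors begin the digit
sequence of a point of $\K$. The digits are bounded by $1/\eta$, and $X$ is
non-empty by compactness.

\emph{Step 2: condition {\rm(R)}.}
Suppose that a word of length $n$ recurs at distance $d$. Then some
$\omega\in\K$ satisfies $|S^d\omega-\omega|\le15\cdot2^{-n/2}$. Let $M$ be
the product of the first $d$ substitutions \eqref{eq:subst} for $\omega$.
This integer matrix has entries at most $e^{O(d)}$ in absolute value. It
fixes $(0,0,1)$ and maps $(1,\omega)$ to $\rho_d\,(1,S^d\omega)$. By Cramer's
rule there is a non-zero integer row $f$ with $fM=f$ and $|f|\le e^{O(d)}$.
Thus $f(\omega)=\rho_df(S^d\omega)$. Since $\rho_d\le1-\eta$,
\eqref{eq:lines} gives
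\[
 \eta^2|f|^{-2}\le(1-\rho_d)|f(\omega)|
 =\rho_d\,|f(S^d\omega)-f(\omega)|\le30|f|\,2^{-n/2}.
\]
Hence $n\ll d$.

\emph{Step 3: spliced words are digit sequences.}
The inverse branch of $S$ for the digit $(a,b)$ is
$g_{a,b}(\alpha,\gamma)=(1,\,b+\gamma)/(a+\alpha)$. Let $C\ge1$ be a common
Lipschitz constant on $[0,1]^2$ for the finitely many branches that occur.
Fix $L$ with $15C\,2^{-(L-1)/2}\le\eta/2$. Let $y$ be an infinite word all of
whose factors of length $L$ are legal.

We show by induction on $n\ge L$ that every factor $y[i,i+n)$ begins a digit
sequence. The case $n=L$ is clear. Let $\omega'$ begin with $y[i+1,i+n+1)$,
and let $\omega\in\K$ begin with $y[i,i+L)$. Then $\omega'$ and $S\omega$
share $L-1$ digits, so $g_{y_i}(\omega')$ is within $\eta/2$ of $\omega$. It
therefore lies in $(0,1)^2$, and it begins with $y[i,i+n+1)$.

By Lemma~\ref{lem:ostrowski}, points beginning with $y[i,i+n)$ converge, as
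$n\to\infty$, to a point $\omega_i\in[\eta/2,1-\eta/2]^2$. We have
$\omega_i=g_{y_i}(\omega_{i+1})$, so $\omega(y):=\omega_0$ has the digit
sequence $y$.

The map $(\alpha,\gamma)\mapsto(1/\alpha,\gamma/\alpha)$ is Lipschitz on
$[\eta/2,1-\eta/2]^2$, with constant $C'>1$ say. If two such words $y,y'$
first differ at position $n$, then the images of $S^n\omega(y)$ and
$S^n\omega(y')$ under this map are at least $\eta$ apart. Therefore
\begin{equation}\label{eq:separation}
 |\omega(y)-\omega(y')|\ge\eta\,(C')^{-n-1}.
\end{equation}

\emph{Step 4: positive measure.}
Put $\kappa=1/(6\log_2(2/\eta))$. Let $\delta<1$, and set
\[
 \varsigma=\frac{\delta}{\kappa(1-\delta)},\qquad\phi(u)=\varsigma(u+1)+L.
\]
Let $y\in Y_\phi$ and $\omega=\omega(y)$. Given $1\le V\le U^\delta$, choose
$k$ with $1/\rho_k\le U/V<1/\rho_{k+1}$. Then $U$ and $V/\rho_k$ differ by a
factor of at most $2/\eta$, so Lemma~\ref{lem:ostrowski} gives
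\begin{equation}\label{eq:reduce}
 \lambda(\omega;U,V)\ge\frac{\eta}{10}\,\lambda(S^k\omega;V,V).
\end{equation}
Moreover, $V^{(1-\delta)/\delta}\le U/V\le(2/\eta)^{k+1}$, so that
$V^3\le2^{\varsigma(k+1)/2}$. The window of $y$ at $k$ is legal, so
$S^k\omega$ is within $15\cdot2^{-\phi(k)/2}\le V^{-3}$ of $\K$. Moving a
point by at most $V^{-3}$ changes $\lambda(\,\cdot\,;V,V)$ by a factor of at
most $2$. Hence \eqref{eq:bad} and \eqref{eq:reduce} give
$\lambda(\omega;U,V)\ge\eta c_0/20$, and $\omega\in\E_\delta$ by
Lemma~\ref{lem:dani}.

Proposition~\ref{prop:measure} provides a measure on $Y_\phi$ that gives mass
$\ll n^{-1-1/\varsigma}=n^{-A}$ to cylinders of length $n$. By
\eqref{eq:separation}, the preimage of a set of small diameter $r$ under
$y\mapsto\omega(y)$ lies in one cylinder of length $\gg\log(1/r)$. The mass
distribution principle now gives $\Haus^{h_A}(\E_\delta)>0$.

For $\delta=1$, we have $\K\subseteq\E_1$ by \eqref{eq:bad},
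\eqref{eq:reduce} and Lemma~\ref{lem:dani}. By (R), a shift-invariant
probability measure on $X$ gives mass $\ll1/n$ to cylinders of length $n$.
Its image under $x\mapsto\omega(x_0x_1\cdots)$ is carried by $\K$, and the
same argument gives $\Haus^{h_1}(\E_1)>0$.

\emph{Step 5: infinite measure.}
We finish with a zero--infinity argument of a classical kind; compare
\cite{BDK}. Adding $j/m$ to $\gamma$ changes the infimum defining $\E_\delta$
by a factor of at most $m^3$, as one sees on replacing $q$ by $mq$. So
$\E_\delta$ is invariant under rational translations of $\gamma$. Suppose
that $\Haus^{h_A}(\E_\delta)$ is finite. A set of small diameter $r$ has
$\gg1/r$ disjoint translates of this kind, so its intersection with
$\E_\delta$ has $h_A$-measure $\ll r=o(h_A(r))$. The mass distribution
principle, applied to the normalised restriction of $\Haus^{h_A}$ to
$\E_\delta$, then gives $\Haus^{h_A}(\E_\delta)=\infty$. This contradiction
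completes the proof. \qed

\end{document}
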